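\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\N}{\mathfrak{N}}
\newcommand{\A}{\mathfrak{a}}
\newcommand{\B}{\mathfrak{b}}
\newcommand{\C}{\mathfrak{c}}
\newcommand{\spr}{\mathfrak{s}}
\newcommand{\GA}{G_{\mathfrak{a}}(A)}
\newcommand{\GB}{G_{\mathfrak{b}}(B)}
\newcommand{\ov}{\overline}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[CI-approximation and Itoh's conjecture]{Complete intersection approximation: a short proof, and a counterexample to Itoh's conjecture}
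\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Puthenpurakal's theorem on complete intersection approximation, in a stronger form. If $A$ is a quotient of a regular local ring and $\A$ is any proper ideal of $A$, then $(A,\A)$ is a homomorphic image of a pair $(B,\B)$ such that $\dim B=\dim A$ and both $B$ and $\GB$ are complete intersections. No condition on the analytic spread is needed, and all characteristics are treated at once. The principal application claimed for the theorem was Itoh's conjecture for normal ideals. We show that this conjecture is false: a regular local ring of dimension three can contain a normal $\m$-primary ideal $\A$ with $e_3^\A(A)=0$ and $\GA$ not Cohen-Macaulay.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $(A,\m)$ is a Noetherian local ring and $\A$ is a proper ideal of $A$, with associated graded ring $\GA=\bigoplus_{n\geq 0}\A^n/\A^{n+1}$. In \cite{P1} Puthenpurakal studies $\GA$ by viewing it as a module over a complete intersection (CI) of the same dimension. His tool is the following notion.

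\begin{defn}
A \emph{CI-approximation} $[B,\n,\B,\psi]$ of $[A,\m,\A]$ consists of a local homomorphism $\psi\colon (B,\n)\to(A,\m)$ and an ideal $\B$ of $B$, subject to these conditions:
\begin{enumerate}
\item $\psi$ is module-finite and $\psi(\B)A=\A$.
\item $\dim B=\dim A$.
\item Both $B$ and $\GB$ are complete intersections.
\end{enumerate}
\end{defn}

The main theorem of \cite{P1} (Theorem 3 there, restated as 3.3 and 11.3) asserts that a CI-approximation exists when $A$ is complete and $\spr(\A)+\dim A/\A=\dim A$, where $\spr(\A)$ is the analytic spread. It also asserts that given generators of $\A$ can be lifted to $\B$. By Cohen's structure theorem a complete local ring is a quotient of a regular local ring, so both assertions are contained in the next result.

\begin{thm}\label{main}
Let $(A,\m)$ be a quotient of a regular local ring and let $\A=(x_1,\ldots,x_m)$ be any proper ideal of $A$. Then $[A,\m,\A]$ has a CI-approximation $[B,\n,\B,\psi]$ such that
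\begin{enumerate}[\rm (a)]
\item $\psi$ is onto.
\item $\B=(v_1,\ldots,v_m)$ with $\psi(v_i)=x_i$ for all $i$.
\item $\dim B/\B=\dim A/\A$. In particular $\B$ is $\n$-primary if $\A$ is $\m$-primary.
\end{enumerate}
If $A$ is complete then $B$ can be chosen complete.
\end{thm}

The only earlier proof we know is that of \cite{P1}, which reappears in \cite[Section 5]{P2}. It makes $A$ finite over a power series ring and uses a homogeneous system of parameters of $\GA$. It then finds a regular sequence by an induction using the determinant trick \cite[11.2]{P1}, and lifts the sequence by the same trick \cite[3.1]{P1}. Mixed characteristic needs a further argument.

We keep the plan of \cite{P1}, which is to divide a regular local ring by equations of $A$ whose initial forms are a regular sequence. We make two changes. First, the regular ring maps \emph{onto} $A$, so every homogeneous relation of $\GA$ lifts as it stands. Second, we begin with as many relations of \emph{degree zero} as possible. (One such relation is used in the mixed characteristic case of \cite{P1}.) After that, prime avoidance supplies the remaining relations, for no deeper reason than $\dim A/\A\leq\dim A$.

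\medskip
\noindent\textbf{Itoh's conjecture.}
Let $A$ be Cohen-Macaulay and let $\A$ be $\m$-primary and \emph{normal}, that is, all powers of $\A$ are integrally closed. Itoh \cite{It92} proved that $e_3^\A(A)\geq 0$. His conjecture \cite[p.~116]{It92}, which concerns the filtration $\{\ov{\A^n}\}$ in general, predicts that $e_3^\A(A)=0$ forces $\GA$ to be Cohen-Macaulay when $A$ is Gorenstein. See also \cite[Question 4.4]{CPR} and \cite{KM}. The principal application in \cite{P1} is the statement that this holds for every Cohen-Macaulay $A$; see \cite[14.1]{P1} and \cite[7.1]{P2}. The general conjecture is claimed in \cite{P3}.

These statements admit no proof, short or long, because they are false.

\begin{thm}\label{counter}
Let $k$ be a field and let $\Lambda\subseteq k$ be a set of four elements. Let $(A,\m)$ be the localization of $k[x,y,z]$ at $(x,y,z)$, and set
\[
f=\prod_{\lambda\in\Lambda}(x-\lambda z),\qquad g=\prod_{\lambda\in\Lambda}(y-\lambda z),\qquad \A=\m\cdot(f,g)+\m^6 .
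\]
Then $\A$ is a normal $\m$-primary ideal with $h$-polynomial
\[
h_\A(t)=50+84t+4t^2+4t^3-t^4 .
\]
Consequently $e_3^\A(A)=0$ and $\GA$ is not Cohen-Macaulay.
\end{thm}

We know of no earlier counterexample. The shape of $\A$ follows the normal ideal $(x^4)+\m\cdot(y^3+z^3)+\m^5$ of Huckaba and Huneke \cite[3.12]{HH}, for which however $e_3\neq0$.

The paper is arranged as follows. Section 2 lists the standard facts we use. Section 3 proves Theorem \ref{main}, and section 4 deduces the two refinements used in \cite{P1}. Section 5 proves Theorem \ref{counter} and is independent of sections 3 and 4. No result of \cite{P1,P2,P3} is used in any proof.

\section{Notation and Preliminaries}

Rings are commutative and Noetherian. We write $\ell(-)$ for length, $\mu(-)$ for the minimal number of generators, and $\ov{I}$ for the integral closure of an ideal $I$. If $G$ is a non-negatively graded ring then $G_+=\bigoplus_{n>0}G_n$.

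\begin{s}\label{dim}
For every proper ideal $\A$ of a local ring $A$ we have $\dim\GA=\dim A$; see \cite[15.7]{Ma}.
\end{s}

\begin{s}\label{avoid}
\emph{Homogeneous prime avoidance} \cite[1.5.10]{BH}. Let $L$ be an ideal of a graded ring, generated by homogeneous elements of positive degree. If none of the primes $P_1,\ldots,P_n$ contains $L$, then some homogeneous element of $L$ lies outside all of them.
\end{s}

The next fact is classical, see \cite{VV}. We include the proof, since elements of degree zero must be allowed.

\begin{lemma}\label{lift}
Let $I$ be a proper ideal of a local ring $S$ and set $G=G_I(S)$. For $1\leq i\leq c$ let $u_i\in I^{n_i}$, where $n_i\geq0$, and let $\xi_i$ be the class of $u_i$ in $G_{n_i}$. If $\xi_1,\ldots,\xi_c$ is a $G$-regular sequence, then $u_1,\ldots,u_c$ is an $S$-regular sequence and $B=S/(u_1,\ldots,u_c)$ satisfies $G_{IB}(B)=G/(\xi_1,\ldots,\xi_c)$.
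\end{lemma}

\begin{proof}
By induction we may assume $c=1$. By Krull's intersection theorem each non-zero $a\in S$ has a non-zero initial form $a^*\in G$. As $\xi_1a^*\neq0$, we get $u_1a\neq0$ and $(u_1a)^*=\xi_1a^*$. The kernel of the surjection $G\to G_{IB}(B)$ is generated by the initial forms of the non-zero multiples of $u_1$, so it is $\xi_1G$. In particular $B\neq 0$.
\end{proof}

\begin{s}\label{hilb}
Let $\A$ be $\m$-primary and let $d=\dim A$. The $h$-polynomial and the Hilbert coefficients of $\A$ are given by
\[
\sum_{n\geq0}\ell(A/\A^{n+1})\,t^n=\frac{h_\A(t)}{(1-t)^{d+1}},\qquad e_i^\A(A)=\frac{h_\A^{(i)}(1)}{i!}.
\]
If $\GA$ is Cohen-Macaulay then all coefficients of $h_\A(t)$ are non-negative; see \cite[4.1.10]{BH}.
\end{s}

\section{CI-approximation: The general case}

In this section we prove Theorem \ref{main}.

\begin{s}\label{setup}
\textbf{Setup:} Fix a surjection $Q\to A$ with $(Q,\q)$ regular local. Put
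\[
q=\dim Q,\quad d=\dim A,\quad s=\dim A/\A,\quad r=q-s,\quad c=q+m-d .
\]
Krull's height theorem gives $d\leq s+m$, so $r\leq c$. Let $G=Q[X_1,\ldots,X_m]$, graded by degree in the $X_i$, and let $\M=\q G+G_+$. Let $K$ be the kernel of the graded surjection
\[
G\longrightarrow\GA,\qquad X_i\mapsto x_i+\A^2 .
\]
\end{s}

\begin{lemma}\label{seq}
The ideal $K$ contains a homogeneous $G$-regular sequence $\xi_1,\ldots,\xi_c$ in which $\xi_1,\ldots,\xi_r$ have degree zero and the other terms have positive degree.
\end{lemma}

\begin{proof}
The degree zero part $K_0$ is the kernel of $Q\to A/\A$. It has height $r$, so it contains a $Q$-regular sequence $\xi_1,\ldots,\xi_r$. This sequence is $G$-regular as well.

Suppose $\xi_1,\ldots,\xi_i$ have been chosen, where $r\leq i<c$. Let $P$ be an associated prime of $G/(\xi_1,\ldots,\xi_i)$. Then $P$ is graded, so $P\subseteq\M$. Also $P$ has height $i$, because $G$ is Cohen-Macaulay. Since $G_\M$ is regular of dimension $q+m$, we get
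\[
\dim G/P\ \geq\ q+m-i\ >\ d .
\]
On the other hand, using \ref{dim},
\[
\dim G/K=d\qquad\text{and}\qquad\dim G/\big((\xi_1,\ldots,\xi_r)+G_+\big)=s\leq d .
\]
As $P$ contains $\xi_1,\ldots,\xi_r$, it can contain neither $K$ nor $G_+$. So it does not contain $KG_+$. By \ref{avoid} there is a homogeneous $\xi_{i+1}\in KG_+$ outside all these primes $P$, and it extends the sequence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $S=G_\M$. (If $A$ is complete, take $Q$ complete and $S=Q[[X_1,\ldots,X_m]]$ instead.) Then $S$ is regular local of dimension $q+m$, and $I=(X_1,\ldots,X_m)S$ satisfies $G_I(S)=G$. The map $Q\to A$ extends to a surjection $\phi\colon S\to A$ with $\phi(X_i)=x_i$. Note that $\phi(I^n)=\A^n$ for all $n\geq 0$.

Take $\xi_1,\ldots,\xi_c$ as in Lemma \ref{seq} and let $n_i=\deg\xi_i$. As $\xi_i\in K$, we have $\phi(\xi_i)\in\A^{n_i+1}$. So $\phi(\xi_i)=\phi(\eta_i)$ for some $\eta_i\in I^{n_i+1}$. The element $u_i=\xi_i-\eta_i$ lies in $I^{n_i}\cap\ker\phi$, and its class in $G_{n_i}$ is $\xi_i$. Set
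\[
B=S/(u_1,\ldots,u_c),\qquad\B=IB .
\]
Let $\psi\colon B\to A$ be the surjection induced by $\phi$ and let $v_i$ be the image of $X_i$ in $B$. Then (a) and (b) hold.

By Lemma \ref{lift}, $B$ is a complete intersection of dimension $q+m-c=d$, and $\GB=G/(\xi_1,\ldots,\xi_c)$ is a complete intersection too. In degree zero this reads $B/\B=Q/(\xi_1,\ldots,\xi_r)$, a ring of dimension $s$. This proves (c).
\end{proof}

\section{CI-approximation: Some special cases}

Several applications in \cite{P1} need $\B$ to be the maximal ideal of $B$. The statements used there, \cite[3.5, 3.6]{P1}, come out of the same construction.

\begin{corollary}
\begin{enumerate}[\rm (1)]
\item If $\A=\m$ in Theorem \ref{main}, then one can also arrange $\B=\n$.
\item Let $A$ be complete and equicharacteristic and let $\A$ be $\m$-primary. Then $[A,\m,\A]$ has a CI-approximation with $\B=\n$, $B/\n\cong A/\m$ and $\mu(\n)=\mu(\A)$.
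\end{enumerate}
\end{corollary}

\begin{proof}
(1) Here $K_0=\q$, so we may take $\xi_1,\ldots,\xi_r$ to be a regular system of parameters of $Q$. Then $B/\B$ is a field.

(2) Choose a coefficient field $k$ of $A$ and minimal generators $x_1,\ldots,x_m$ of $\A$. Since $\dim_kA/\A<\infty$, the ring $A$ is finite over its subring $A'=k[[x_1,\ldots,x_m]]$; see \cite[8.4]{Ma}. So $\dim A'=\dim A$. Apply (1) to $A'$ and the generators $x_1,\ldots,x_m$ of its maximal ideal, and compose with $A'\subseteq A$. Then $\n$ is generated by $m$ elements and $\n A=\A$, whence $\mu(\n)=\mu(\A)$.
\end{proof}

\section{A counterexample to Itoh's conjecture}

In this section we prove Theorem \ref{counter}. We compute in the graded ring $R=k[x,y,z]$. Set
\[
\N=(x,y,z),\qquad J=(f,g),\qquad I=\N J+\N^6,
\]
so that $\A=IA$. Powers of an ideal with exponent $\leq0$ are understood to be $R$.

\begin{s}\label{basis}
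\emph{The powers of $J$.} The products
\[
x^ay^bz^cf^pg^q\qquad(0\leq a,b\leq3,\quad c,p,q\geq0)
\]
form a $k$-basis of $R$. Indeed, for the lexicographic order with $x>y>z$, their leading monomials $x^{a+4p}y^{b+4q}z^c$ run exactly once through all monomials. Multiplication by $f$ or by $g$ sends basis elements to basis elements. So the products with $p+q\geq j$ form a basis of $J^j$, and those with $p+q<j$ give a basis of $R/J^j$. In particular $z$ is regular on $R/J^j$ for $j\geq1$.
\end{s}

\begin{s}\label{powers}
\emph{The powers of $I$.} We have $I^n=\sum_{j=0}^nJ^j\N^{6n-5j}$. Since $J^j$ is generated in degree $4j$, the $j$-th summand is $\bigoplus_{e\geq6n-j}(J^j)_e$. Therefore
\[
(I^n)_e=\begin{cases}0&\text{if }e<5n,\\ (J^{6n-e})_e&\text{if }e\geq5n.\end{cases}
\]
\end{s}

\begin{lemma}\label{normal}
Every power of $I$ is integrally closed.
\end{lemma}

\begin{proof}
Let $P$ run through the sixteen primes $(x-\lambda z,\,y-\lambda' z)$ with $\lambda,\lambda'\in\Lambda$. In $R[z^{-1}]$ they are pairwise comaximal, and by the Chinese remainder theorem their intersection is $JR[z^{-1}]$. So $J^j$ and $\bigcap_PP^j$ agree after inverting $z$. As $J\subseteq P$ for all $P$, and $z$ is regular on $R/J^j$, it follows that
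\begin{equation*}
J^j=\bigcap_PP^j\quad\text{for all }j.\tag{$*$}
\end{equation*}

Let $\nu_0$ be the $\N$-adic valuation. Let $\nu_P$ be the monomial valuation in the coordinates $z,\ x-\lambda z,\ y-\lambda' z$ with respective weights $1,2,2$. For each of these valuations, the value of a polynomial is the least value of its homogeneous components. A form $F$ of degree $e$ satisfies $\nu_P(F)\geq6n$ if and only if $F\in P^{6n-e}$. So \ref{powers} and $(*)$ give
\begin{equation*}
I^n=\{F\in R\mid\nu_0(F)\geq5n\ \text{ and }\ \nu_P(F)\geq6n\text{ for all }P\}.\tag{$**$}
\end{equation*}
Each of these seventeen inequalities defines an integrally closed ideal. Hence $I^n$ is integrally closed.
\end{proof}

\begin{lemma}\label{length}
We have $\ell(R/I)=50$, and
\[
\ell(R/I^n)=\binom{5n+2}{3}+16\binom{n+2}{3}\quad\text{for all }n\geq2 .
\]
\end{lemma}

\begin{proof}
By \ref{powers}, for $n\geq1$,
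\[
\ell(R/I^n)=\binom{5n+2}{3}+\sum_{j=1}^n\dim_k(R/J^j)_{6n-j}.
\]
By \ref{basis}, $\dim_k(R/J^j)_e$ is the number of products $x^ay^bf^pg^q$ with $a,b\leq3$ and $p+q<j$ that have degree at most $e$. There are $16\binom{j+1}{2}$ such products altogether, and the largest degree among them is $4j+2$.

If $n\geq2$ and $j\leq n$ then $6n-j\geq4j+2$. So all the products are counted, and the sum is $16\sum_{j=1}^n\binom{j+1}{2}=16\binom{n+2}{3}$. If $n=j=1$ then $e=5$, and $x^3y^3$ is the only product not counted. So $\ell(R/I)=35+15=50$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Integral closure commutes with localization, so $\A$ is normal by Lemma \ref{normal}. As $I$ is $\N$-primary, $\ell(A/\A^n)=\ell(R/I^n)$. We have
\[
\binom{5n+7}{3}=35\binom{n+3}{3}+80\binom{n+2}{3}+10\binom{n+1}{3},
\]
because both cubics take the values $35,\,220,\,680,\,1540$ at $n=0,1,2,3$. The formula of Lemma \ref{length} would give $51$ for $n=1$, one more than the true length. Hence
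\[
\sum_{n\geq0}\ell(A/\A^{n+1})\,t^n=\frac{35+80t+10t^2}{(1-t)^4}+\frac{16}{(1-t)^4}-1 .
\]
It follows that
\[
h_\A(t)=51+80t+10t^2-(1-t)^4=50+84t+4t^2+4t^3-t^4 .
\]
Thus $e_3^\A(A)=4\binom33-\binom43=0$. The coefficient of $t^4$ is negative, so $\GA$ is not Cohen-Macaulay by \ref{hilb}.
\end{proof}

\begin{corollary}
For each $d\geq3$ there is a regular local ring of dimension $d$ with a normal ideal, primary to the maximal ideal, whose third Hilbert coefficient is zero and whose associated graded ring is not Cohen-Macaulay.
\end{corollary}

\begin{proof}
Take $I'=I+(w_1,\ldots,w_{d-3})$ in $R[w_1,\ldots,w_{d-3}]$. Extend $\nu_0$ and the $\nu_P$ as monomial valuations with $\nu_0(w_i)=5$ and $\nu_P(w_i)=6$. Then $(**)$ holds for $I'$, so $I'$ is normal. Its associated graded ring is a polynomial ring over $\GA$, so the $h$-polynomial is unchanged. Now localize at the origin.
\end{proof}

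\begin{remark}
Itoh states his conjecture for a parameter ideal $\C$, with the conclusion $\ov{\C^{n+2}}=\C^n\ov{\C^2}$ for all $n\geq 0$. This form fails too. Let $k$ be infinite and let $\C$ be a minimal reduction of $\A$, so that $\ov{\C^n}=\A^n$. Since $\C$ is generated by a regular sequence, $\C\cap\ov{\C^2}=\C\,\ov{\C}$ by \cite[Theorem 1]{It88}. If also $\A^3=\C\A^2$, then $\C\cap\A^{n+1}=\C\A^n$ for all $n \geq 0$. By the Valabrega-Valla criterion \cite[2.3]{VV} this would make $\GA$ Cohen-Macaulay. Hence $\ov{\C^3}\neq\C\,\ov{\C^2}$.

The case $\ov{\C}=\m$, which Itoh proved in \cite[Theorem 3]{It92}, is not affected.
\end{remark}

\begin{remark}
The source of the example is the Cayley-Bacharach phenomenon: the sixteen common zeros of two plane quartics impose only fifteen conditions on quintics. This lowers $\ell(A/\A)$ by one and leaves the Hilbert polynomial untouched.

As for the argument in \cite{P1}, the fault appears to lie in the proof of \cite[14.15(4)]{P1}. There the Cohen-Macaulay property is obtained for a Veronese of the dual filtration and is then applied to a shift of that filtration. But a Veronese of a shifted filtration need not be a shift of the Veronese. Theorem \ref{counter} does not depend on this diagnosis.
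\end{remark}

\end{document}
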